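\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\sE}{\mathsf E}
\newcommand{\sN}{\mathsf N}
\newcommand{\sW}{\mathsf W}
\newcommand{\sS}{\mathsf S}
\newcommand{\CC}{\mathbf C}
\newcommand{\RR}{\mathbf R}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\om}{\omega}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dv}{div}

\title{A classification of quadrant walks obeying two-step rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A two-step rule prescribes which unit steps of the square lattice may follow one another, possibly with weights. In 2020, Beaton began the study of walks in the quarter plane obeying such rules. His experiments indicated that the usual link between D-finiteness and the finiteness of a group breaks down, and the classification was left open. We give necessary and sufficient conditions for the complete generating function to be algebraic, D-finite or D-algebraic, for every connected rule and all non-negative weights. For instance, walks that never turn right have a group of order four, but their generating function is not D-finite.
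\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Main results}
Let $\sE,\sN,\sW,\sS$ denote the steps $(1,0)$, $(0,1)$, $(-1,0)$, $(0,-1)$, always listed in this order. A \emph{two-step rule} is a non-negative matrix $T=(T_{ij})$ indexed by the steps. We assume throughout that the rule is \emph{connected}, that is, $T$ is irreducible. A \emph{model} consists of a rule and a non-negative row vector $v$ of initial weights. The walk $j_1j_2\cdots j_n$ has weight $v_{j_1}T_{j_1j_2}\cdots T_{j_{n-1}j_n}$. Let $q(a,b;n)$ be the total weight of the walks of length $n\geq1$ that go from $(0,0)$ to $(a,b)$ inside $\mathbf N^2$, and let
\[
 Q(x,y;t)=\sum_{a,b,n}q(a,b;n)\,x^ay^bt^n
\]
be the complete generating function. It is called \emph{D-finite} (resp.\ \emph{D-algebraic}) if it satisfies a non-trivial linear (resp.\ polynomial) differential equation over $\CC(x,y,t)$ in each of its variables.

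Beaton \cite{Bea} introduced these models, with $T_{ij}\in\{0,1\}$ and $v=(1,1,1,1)$. His work leaves two problems open.
\begin{enumerate}[label={\rm(\Alph*)},ref={\rm(\Alph*)}]
\item\label{pA} For which rules is $Q$ algebraic, D-finite, or D-algebraic?
\item\label{pB} What becomes of the principle, valid for ordinary walks with small steps, that $Q$ is D-finite exactly when the group of the walk is finite?
\end{enumerate}

\begin{quote}
\em We solve both problems, for arbitrary weights. Outside two elementary families, the nature of $Q$ is decided by three conditions on one elliptic curve. The finiteness of the group is only the first of them.
\end{quote}

The two families are as follows. Let $\Sigma\subset\{-1,0,1\}^2$ be the set of displacements of the simple cycles in the directed graph of $T$, and put
\[
\Sigma^\circ=\{\theta\in\RR^2:\theta\cdot\sigma\geq0\text{ for all }\sigma\in\Sigma\}.
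\]
A model is \emph{confined} if, for some $m$, no quadrant walk of positive weight ends in $[m,\infty)^2$. A model that is not confined is \emph{regular} if $\Sigma^\circ=\{0\}$, and \emph{singular} if $\Sigma^\circ=\RR_+(1,1)$. All other models are \emph{trivial}.

Define the matrix $M$ and the \emph{kernel} $K$ by
\[
 M=\diag(1/x,\,1/y,\,x,\,y)-tT,\qquad K(x,y)=xy\det M .
\]
The kernel defines a curve $\cC$ of bidegree $(2,2)$ in $\PP^1\times\PP^1$. We view it over the algebraic closure of $k(t)$, where $k$ is the field generated by the weights. For a regular model, $\cC$ is smooth of genus one (Lemma~\ref{lem:curve}). Let $\xi$ (resp.\ $\eta$) be the involution of $\cC$ that exchanges the two points with the same $x$ (resp.\ the same $y$). The \emph{group} of the model is $\langle\xi,\eta\rangle$. Finally, let the column vector $u$ span the null space of $M$ on $\cC$, and define two rational functions on $\cC$ by
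\[
 G=\frac{u_\sW}{u_\sS},\qquad H=\frac{v\cdot u}{u_\sS}.
\]
The three conditions are:
\begin{enumerate}[label={\rm(C\arabic*)},ref={\rm(C\arabic*)}]
\item\label{C1} the group is finite;
\item\label{C2} there are rational functions $f,g$ such that $G^2=f(x)g(y)$ on $\cC$;
\item\label{C3} there are rational functions $A_0,B_0$ such that $G\,A_0(y)+B_0(x)=H$ on $\cC$.
\end{enumerate}

\begin{thm}\label{thm:main}
The series $Q$ is algebraic for a trivial model, and is not D-algebraic for a singular model. For a regular model:
\begin{enumerate}[label={\rm(\roman*)}]
\item $Q$ is algebraic if and only if \ref{C1}, \ref{C2} and \ref{C3} all hold;
\item $Q$ is D-finite if and only if \ref{C1} and \ref{C2} hold;
\item $Q$ is D-algebraic if and only if at least two of the three conditions hold. This is always the case when the group is finite.
\end{enumerate}
When $Q$ is not D-finite (resp.\ not D-algebraic), it satisfies no linear (resp.\ polynomial) differential equation in $x$, and none in $y$.
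\end{thm}

In many cases the conditions can be read directly on $T$. Let $\delta_0\in\RR[t]$ be the determinant of the $3\times3$ matrix $([x^iy^j]K)_{0\leq i,j\leq2}$, and put
\[
 \delta_1=T_{\sE\sN}T_{\sW\sS}-T_{\sE\sS}T_{\sW\sN},\qquad
 \delta_2=T_{\sW\sE}T_{\sS\sN}-T_{\sW\sN}T_{\sS\sE}.
\]

\begin{thm}\label{thm:explicit}
Consider a regular model.
\begin{enumerate}[label={\rm(\roman*)}]
\item The group has order $4$ if and only if the polynomial $\delta_0$ is zero. In that case $Q$ is D-algebraic and transcendental, and it is D-finite if and only if $\delta_1\delta_2=0$.
\item If the eight left and right turns all have positive weight, then the group is infinite or of order $4$. Thus $Q$ is D-finite if and only if $\delta_0=0$ and $\delta_1\delta_2=0$.
\item If the entries of $T$ are algebraically independent over $\mathbf Q$, then $Q$ is not D-algebraic.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:iso}
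Let $v=(1,1,1,1)$. Give weight $s$ to going straight on, $l$ to turning left, $r$ to turning right and $b$ to going back, where $s>0$ and $l+r>0$. The group has order $4$, and $Q$ is D-finite if and only if $l=r$ or $b^2=lr$.
\end{cor}

Non-backtracking walks ($b=0$, $l=r$) and spiral walks ($b=r=0$) therefore have a D-finite generating function. Walks that never turn right ($s=l=b=1$, $r=0$) do not. The answer to Problem~\ref{pB} is that, for regular models, a finite group \emph{on the curve} is necessary for D-finiteness but not sufficient.

\subsection*{Context of the problem}
When $T$ is stochastic, these are the correlated, or persistent, random walks studied by Gillis \cite{Gil}. Two-step rules were also used by Guttmann, Prellberg and Owczarek \cite{GPO} to sort self-avoiding walks into universality classes. They are the simplest way to give a lattice walk a memory, and they already form a large family: there are $25\,696$ connected rules with entries in $\{0,1\}$. Their generating functions are rational in the plane and algebraic in a half plane \cite{Bea}. As for ordinary walks, the quarter plane is the first region where the nature of the series depends on the model.

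\subsection*{Earlier results}
For walks with small steps and no memory, the classification begun by Bousquet-M\'elou and Mishna \cite{BMM} is complete. It rests on \cite{BMM,BK,KR,BBR,DHRS1,DHRS0}, and on \cite{HS21,DER} in the weighted case. There, the analogue of $G$ is a monomial in $x$ and $y$, so \ref{C2} holds automatically.

For two-step rules, Beaton \cite{Bea} derived a functional equation, proposed candidates for the group, and solved some models by the orbit sum method. He also searched by computer for algebraic and differential equations. He reported models with a finite group that appear not to be D-finite, and models with an infinite group that appear to be D-finite. We know of no later classification.

Equations with a non-trivial multiplier such as $G$ occur in other settings. For reflected random walks with a finite group, Fayolle, Iasnogorodski and Malyshev \cite[Ch.~4]{FIM} brought out the role of a norm, which is our function $\nu$ below. Conditions like \ref{C3} were introduced, under the name of decoupling, by Bernardi, Bousquet-M\'elou and Raschel \cite{BBR}. A multiplicative decoupling like \ref{C2} governs reflected Brownian motion in a wedge \cite{BEFHR}. Both kinds appear in Bonnet's classification \cite{Bon} of genus zero walks with interacting boundaries. These works do not cover walks with memory.

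\subsection*{Method and organization of the article}
The proof has four parts.
\begin{enumerate}[label={\rm(\Roman*)}]
\item In Section~\ref{sec:cont} we reduce $Q$ to two series $A(y)$ and $B(x)$, and continue them to a cylinder that covers $\cC$. This follows \cite{FIM,KR}. A probabilistic argument shows that one of the two series has a non-polar singularity at a known point. This excludes all accidental solutions without any case analysis.
\item In Section~\ref{sec:nec} we use the difference equation satisfied by $A$ to prove that the conditions are necessary.
\item In Section~\ref{sec:suf} we express $A$ through Cauchy integrals and a Weierstrass function, and finish the proof of Theorem~\ref{thm:main}. As in \cite{BKR,DER}, the dependence on $t$ is controlled by locating the poles at points that are algebraic in $t$.
\item In Section~\ref{sec:explicit} we describe the divisor of $G$ and deduce Theorem~\ref{thm:explicit}.
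\end{enumerate}
Appendix~\ref{app} lists the standard closure properties that we need.

\section{The kernel curve and meromorphic continuation}\label{sec:cont}

\subsection*{Roadmap}
We derive the functional equation, study the positive real points of $\cC$, and then pass to the cylinder. The model is regular or singular up to Lemma~\ref{lem:branch}, and regular afterwards.

\subsection*{The functional equation}
Let $Q_j$ count the walks whose last step is $j$, and let $\mathcal Q=(Q_\sE,Q_\sN,Q_\sW,Q_\sS)$. Put
\[
 A(y)=v_\sW+(\mathcal Q(0,y)T)_\sW,\qquad B(x)=v_\sS+(\mathcal Q(x,0)T)_\sS .
\]
Removing the last step gives $Q_\sE=tx\,(v+\mathcal QT)_\sE$ and $xQ_\sW=t\,\big((v+\mathcal QT)_\sW-A(y)\big)$, and similarly for $\sN$ and $\sS$. If $e_j$ are the unit row vectors, then
\begin{equation}\label{eq:fe}
 \mathcal Q\,M=t\,\big(v-A(y)e_\sW-B(x)e_\sS\big).
\end{equation}
Let $D=\diag(x,y,1/x,1/y)$. The row sums of $M^{-1}=\sum_nD(tTD)^n$ are non-zero rational functions. Hence $Q$ is algebraic, D-finite or D-algebraic as soon as $A$ and $B$ are. Conversely, suppose that $Q$ satisfies an equation in $y$ of one of these three types. Specializing $x$ and $t$, we see that $A$ satisfies an equation of the same type over $\CC(y)$, for all small $t$ outside a countable set. Reflection in the diagonal exchanges $x$ and $y$ and preserves \ref{C1}--\ref{C3}. It is therefore enough to prove the negative statements of Theorem~\ref{thm:main} for $A$.

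For $x,y>0$, let $\rho(x,y)$ be the spectral radius of $TD$. From now on $t$ is a \emph{generic} number, by which we mean that $0<t<1/\rho(1,1)$ and that $t$ is transcendental over $k$. We regard $\cC$ as a complex curve. By the Nullstellensatz, \ref{C1}--\ref{C3} are unaffected by this extension of scalars. All our series converge near the closed unit bidisc. Multiplying \eqref{eq:fe} by $u$ gives
\begin{equation}\label{eq:curve}
 G\,A(y)+B(x)=H\qquad\text{on }\cC,\text{ near }\{|x|\leq1,\ |y|\leq1\}.
\end{equation}

\subsection*{Positive points of the curve}
The function $\theta\mapsto\log\rho(e^{\theta_1},e^{\theta_2})$ is real analytic by the Perron--Frobenius theorem, and convex by Kingman's theorem \cite{Kin}. So
\[
V=\{\theta\in\RR^2:t\rho(e^{\theta_1},e^{\theta_2})\leq1\}
\]
is a closed convex set with $0$ in its interior. Its recession cone is $-\Sigma^\circ$. Indeed, $\rho^n$ is at least the weight in $TD$ of any cycle of length $n$, and $\rho=\limsup_n(\operatorname{tr}(TD)^n)^{1/n}$. Let
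\[
\cO=\{(x,y)\in(0,\infty)^2:t\rho(x,y)=1\}
\]
be the image of $\partial V$.

The recession cone is $\{0\}$ or $\RR_+(-1,-1)$. Hence $\cO$ is connected, it meets $\{x<1,\,y<1\}$, and horizontal and vertical lines meet $V$ in compact sets. The functions $x$, $y$ and $xy$ attain their maxima on $\cO$. We write $x_+,y_+>1$ for the first two. In the regular case $\cO$ is a closed curve, and $x,y$ also attain minima $x_-,y_-<1$.

The Perron eigenvalue is simple, so near $\cO$ the kernel is $1-t\rho$ times a non-vanishing function. By convexity, $\nabla\rho\neq0$ on $\cO$. Thus $\cO$ consists of smooth points of $\cC$. There $u$ is the Perron vector of $DT$, and so
\begin{equation}\label{eq:pos}
 \text{$u$ can be chosen positive on $\cO$, and $G$ has no zero or pole on $\cO$.}
\end{equation}

Write $K=K_2(x)y^2+K_1(x)y+K_0(x)$ and $d=K_1^2-4K_0K_2$. We regard $d$ as a quartic, with four zeros in $\PP^1$.

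\begin{lem}\label{lem:curve}
The following statements hold, as do their analogues with $x$ and $y$ exchanged.
\begin{enumerate}[label={\rm(\alph*)}]
\item For $|x|=1$, one root of $K(x,\cdot)$ satisfies $|y|<1$ and the other $|y|>1$. The quartic $d$ has two zeros with $|x|<1$ and two with $|x|>1$.
\item The number $x_+$ is a simple zero of $d$. In the regular case so is $x_-$, and $\cC$ is smooth of genus one.
\item The involution $\xi$ preserves $\cO$ and fixes its points where $x$ is extremal.
\end{enumerate}
\end{lem}

\begin{proof}
(a) On $|x|=|y|=1$ the spectral radius of $TD$ is at most $\rho(1,1)$. So $K=xy\det(I-tTD)$ does not vanish there, and this remains true as $t$ decreases to $0$. At $t=0$ we have $K=xy$ and $d=x^2$. Both counts follow by continuity.

(b) Let $(x,y)\in\cO$. The polynomial $K(x,\cdot)$ is not zero: otherwise $t\rho=1$ on a vertical segment, hence on the whole vertical half-line by analyticity. If $x$ is extremal, then $K=\partial_yK=0$ and $\partial_xK\neq0$ at this point, so $K_2(x)\neq0$. The identity $d=(\partial_yK)^2-4K_2K$ gives $d'(x)=-4K_2\,\partial_xK\neq0$. In the regular case, (a) now shows that the four zeros of $d$ are simple. Hence $\cC$ is smooth, and it has genus one.

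(c) If $\partial_y\rho=0$ at a point of $\cO$, then $y$ is a double root and the point is fixed. Otherwise the point is one end of a non-degenerate vertical section of $V$, and $\xi$ sends it to the other end.
\end{proof}

\begin{lem}\label{lem:branch}
The series $A(y_+)$ and $B(x_+)$ converge. It is impossible that both $A$ extends meromorphically to $y_+$ and $B$ extends meromorphically to $x_+$.
\end{lem}

\begin{proof}
Fix $(x,y)\in\cO$. Since $u=tDTu$, we can define a Markov chain on the steps, with initial law $v_ju_j/(v\cdot u)$ and transition probabilities $tD_{ii}T_{ij}u_j/u_i$. The factors $u_j/u_i$ telescope along a walk. So the probability that the resulting random walk leaves the quadrant is
\begin{equation}\label{eq:exit}
 \frac{u_\sW A(y)+u_\sS B(x)}{v\cdot u}.
\end{equation}
This is at most $1$, so $A(y_+)$ and $B(x_+)$ are finite.

Suppose that both meromorphic extensions exist. They are then holomorphic at $y_+$ and $x_+$. By Pringsheim's theorem, the radii of convergence of $A$ and $B$ exceed $y_+$ and $x_+$. So \eqref{eq:exit} is real analytic on $\cO$. By \eqref{eq:fe} it equals $1$ where $x,y<1$, hence everywhere on $\cO$.

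Now take the point of $\cO$ where $xy$ is maximal. The drift of the random walk is $\nabla_\theta\log\rho$, which is there a positive multiple of $(1,1)$. By the law of large numbers there is an $m$ with the following property: from any state, with probability at least $1/2$, neither coordinate ever falls more than $m$ below its initial value. The model is not confined, so the walk reaches $[m,\infty)^2$ inside the quadrant with positive probability. Thus \eqref{eq:exit} is smaller than $1$, a contradiction.
\end{proof}

\subsection*{Passing to the cylinder}
Let the model be regular. The form $d\om=dx/\partial_yK$ identifies $\cC$ with a torus $\CC/\Lambda$. By Lemma~\ref{lem:curve}, the set $\Delta_x=\{|x|\leq1\}\subset\cC$ is a double cover of a disc with two branch points. So it is an annulus, and so is its complement. The same holds for $\Delta_y=\{|y|\leq1\}$. The four boundary circles are disjoint and non-separating, hence parallel. By Lemma~\ref{lem:curve}(a), each of $\Delta_x,\Delta_y$ contains exactly one boundary circle of the other. Thus $\Delta_x\cap\Delta_y$ and $\Delta=\Delta_x\cup\Delta_y$ are annuli.

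Choose a basis $\om_1,\om_2$ of $\Lambda$ such that $\om_1$ is the class of these circles. Lift $\Delta$ homeomorphically to the cylinder $\CC/\om_1\ZZ$, keeping the same names. Let $\alpha,\beta\in\CC$ represent the points of $\Delta_x$ and $\Delta_y$ that lie over the points of $\cO$ where $x=x_-$ and $y=y_-$, respectively. We lift the group by
\[
 \xi\om=2\alpha-\om,\qquad\eta\om=2\beta-\om,\qquad\tau\om=\eta\xi\om=\om+\om_3,\qquad\om_3=2(\beta-\alpha).
\]
Then $\xi$ preserves $\Delta_x$ and $\eta$ preserves $\Delta_y$. The group is finite if and only if $n\om_3\in\Lambda$ for some $n\geq1$. A meromorphic function with periods $\Lambda$ will be called \emph{elliptic}.

Let $F$ be meromorphic on the cylinder and invariant under $\eta$. We call $F$ a \emph{solution} if $H-GF$ is invariant under $\xi$, and a \emph{homogeneous solution} if $GF$ is. The solutions are exactly the $\eta$-invariant functions such that
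\begin{equation}\label{eq:diff}
 F\circ\tau=\lambda F+\mu,\qquad\text{where}\quad\lambda=\frac{G}{G\circ\xi},\quad\mu=\frac{H\circ\xi-H}{G\circ\xi}.
\end{equation}
For homogeneous solutions, replace $\mu$ by $0$. Composing \eqref{eq:diff} with $\xi$ shows that if $F$ satisfies \eqref{eq:diff}, then so does $F\circ\eta$, and hence $(F+F\circ\eta)/2$. Therefore
\begin{equation}\label{eq:C3}
 \text{\ref{C3} holds if and only if some elliptic function satisfies \eqref{eq:diff}.}
\end{equation}

\begin{lem}\label{lem:cont}
Let $U_x,U_y$ be closed annuli around the cylinder, stable under $\xi$ and $\eta$ respectively, whose boundary circles are disjoint and alternate. Let $F$ be meromorphic and $\eta$-invariant near $U_y$, and let $\widetilde F$ be meromorphic and $\xi$-invariant near $U_x$. If $GF+\widetilde F=H$ (resp.\ $GF+\widetilde F=0$) near $U_x\cap U_y$, then $F$ extends to a solution (resp.\ a homogeneous solution).
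\end{lem}

\begin{proof}
The relation extends $F$ to a neighbourhood of $U_x\cup U_y$. Let $\Gamma$ be the boundary circle of $U_x$ that lies outside $U_y$. The other one is $\xi\Gamma$. It lies in the interior of $U_y$, and so does $\tau\Gamma=\eta\xi\Gamma$. Hence $\tau\Gamma$ is disjoint from $\Gamma$. Comparing the maxima of the $\om_2$-coordinate on these two circles gives $\om_3/\om_1\notin\RR$. The annulus between $\Gamma$ and $\tau\Gamma$ lies in $U_x\cup U_y$, and its images under the powers of $\tau$ tile the cylinder.

Near $\Gamma$ we have $\widetilde F\circ\xi=\widetilde F$ and $F\circ\tau=F\circ\xi$. This gives \eqref{eq:diff}, or its homogeneous version, near $\Gamma$. That equation extends $F$ from tile to tile, and the invariance under $\eta$ persists by analytic continuation.
\end{proof}

By \eqref{eq:curve} and Lemma~\ref{lem:cont}, the function $A(y(\om))$ on $\Delta_y$ extends to a solution, which we still denote by $A$. The function $H-GA$ extends $B$. If $A$ were elliptic, then $A$ and $B$ would be rational in $y$ and $x$. So Lemma~\ref{lem:branch} shows that
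\begin{equation}\label{eq:notell}
 A\text{ is not elliptic.}
\end{equation}
For $U_x=\Delta_x$ and $U_y=\Delta_y$, the circle $\tau\Gamma$ lies strictly between $\Gamma$ and one of $\Gamma\pm\om_2$. Therefore
\begin{equation}\label{eq:theta}
 \om_3\in\vartheta\om_2+\RR\om_1\quad\text{for a real $\vartheta$ with }0<|\vartheta|<1.
\end{equation}
The meromorphic functions on the cylinder that are invariant under both $\xi$ and $\eta$ are the rational functions of
\[
 w=\wp(\om-\alpha;\om_1,\om_3)-\wp(\beta-\alpha;\om_1,\om_3),
\]
where $\wp(\,\cdot\,;\om_1,\om_3)$ is the Weierstrass function with periods $\om_1,\om_3$.

\begin{lem}\label{lem:unique}
Let $Z$ be a homogeneous solution. If $Z$ has no pole in $\Delta_y$ and $GZ$ has no pole in $\Delta_x$, then $Z=0$.
\end{lem}

\begin{proof}
Write $Z=a(y)$ on $\Delta_y$ and $-GZ=b(x)$ on $\Delta_x$, with $a,b$ holomorphic near the closed unit disc. Consider the row vector
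\[
 P=-t\,(ae_\sW+be_\sS)M^{-1}=-t\,(ae_\sW+be_\sS)\,\frac{xy\adj M}{K}.
\]
The matrix $xy\adj M$ is polynomial, and on $\cC$ its columns are multiples of $u$. So the numerator vanishes on the smooth curve $K=0$, and $P$ is holomorphic near the closed bidisc.

We have $P_\sE=tx(PT)_\sE$ and $xP_\sW=t\big((PT)_\sW-a(y)\big)$. The second equation forces $a(y)=(PT)_\sW(0,y)$. The same holds for $\sN$ and $\sS$. Let $\pi_j<\infty$ be the sum of the moduli of the Taylor coefficients of $P_j$. The four equations give $\pi\leq t\pi T$ componentwise. Since $t\rho(1,1)<1$, we get $\pi=0$, and so $a=0$.
\end{proof}

\section{Necessity of the conditions}\label{sec:nec}

\subsection*{Statement of the result}
The model is regular in this section, and $t$ is generic.

\begin{prop}\label{prop:nec}
If the group is finite, then \ref{C2} or \ref{C3} holds. Moreover $A(y)$ is not D-finite if \ref{C2} fails, and not algebraic if \ref{C3} fails.

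If the group is infinite, then $A(y)$ is not D-finite. It is not D-algebraic unless \ref{C2} and \ref{C3} both hold.
\end{prop}

\subsection*{Preliminary results}
Say that $G$ is \emph{balanced} if, for every $\tau$-orbit $o\subset\cC$, its orders of vanishing have the same sum on $o$ and on $\xi o$. Equivalently, the orders of $\lambda$ sum to zero on every $\tau$-orbit.

If $\tau$ has finite order $n$ on $\cC$, then $n$ applications of \eqref{eq:diff} give
\begin{equation}\label{eq:norm}
 F(\om+n\om_3)=\nu(\om) F(\om)+\Omega(\om),
\end{equation}
where the \emph{norm} $\nu$ and the \emph{orbit sum} $\Omega$ are the elliptic functions
\[
\nu=\prod_{0\leq i<n}\lambda\circ\tau^i,\qquad\Omega=\sum_{0\leq i<n}(\mu\circ\tau^i)\prod_{i<j<n}\lambda\circ\tau^j .
\]

\begin{lem}\label{lem:balanced}
Condition \ref{C2} holds if and only if $G$ is balanced. If the group is finite, then:
\begin{enumerate}[label={\rm(\alph*)}]
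\item \ref{C2} holds if and only if $\nu$ is constant, and in that case $\nu=1$;
\item \ref{C3} holds if and only if $\nu\neq1$ or $\Omega=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\xi o=\eta o$, functions of $x$ and functions of $y$ are balanced. So \ref{C2} implies that $G$ is balanced.

\emph{Finite group.} The order of $\nu$ at a point is the sum of the orders of $\lambda$ on its orbit. So $G$ is balanced if and only if $\nu$ is constant. We have $\nu=\Pi/(\Pi\circ\xi)$, where $\Pi=\prod_{i<n}G\circ\tau^i$. The orbit of $\alpha$ lies over $\cO$, so \eqref{eq:pos} gives $\Pi(\alpha)\neq0,\infty$. Hence $\nu(\alpha)=1$.

Suppose that $\nu=1$. The maps $F\mapsto F\circ\eta$ and $F\mapsto(F\circ\xi)/\lambda$ are involutions of the field of elliptic functions, and the $n$th power of their product is $F\mapsto F/\nu=F$. They thus define a semilinear action of the group. By Hilbert's Theorem~90 it has a fixed vector $F\neq0$. Then $F$ is a function of $y$ and $GF$ is a function of $x$, so \ref{C2} holds.

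For (b), consider the affine map $\sigma:F\mapsto(F\circ\tau-\mu)/\lambda$ on elliptic functions. By \eqref{eq:C3}, condition \ref{C3} says that $\sigma$ has a fixed point. We have $\sigma^nF=(F-\Omega)/\nu$. If $\nu\neq1$, then $\sigma^n$ has a unique fixed point, which $\sigma$ must fix. If $\nu=1$ and $\Omega=0$, then $\sigma$ fixes the average of any of its orbits. If $\nu=1$ and $\Omega\neq0$, there is no fixed point.

\emph{Infinite group.} Let $G$ be balanced and put $\mathfrak g=\dv G$. All $\tau$-orbits are infinite, so there is a unique divisor $\mathfrak d$ such that
\[
 \xi^*\eta^*\mathfrak d-\mathfrak d=\mathfrak g-\xi^*\mathfrak g .
\]
Applying $\xi^*$ shows that $\eta^*\mathfrak d$ satisfies the same equation. Hence $\mathfrak d$ is $\eta$-invariant, and $\mathfrak d+\mathfrak g$ is $\xi$-invariant. Abel's theorem for $\lambda$ gives $(\deg\mathfrak d)\,\om_3\in\Lambda$, so $\deg\mathfrak d=0$. Therefore $2\mathfrak d=y^*y_*\mathfrak d$ is the divisor of a function $1/g(y)$. Likewise $2(\mathfrak d+\mathfrak g)$ is the divisor of a function $f(x)$. So $G^2/(fg)$ is constant.
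\end{proof}

The next lemma is a form of the telescoping criterion of \cite{HS08,DHRS1}. We include a direct proof. A principal part at $z$ is identified with a polynomial in $1/(\om-z)$, so that principal parts at different points can be added.

\begin{lem}\label{lem:tele}
Let $\mathbf K$ be the field of meromorphic functions that are periodic under a lattice $\Lambda_0$, and let $\om_3$ have infinite order in $\CC/\Lambda_0$. Let $F$ be meromorphic on $\CC$ and D-algebraic over $\mathbf K$, and suppose that $h=F\circ\tau-F$ lies in $\mathbf K$. Then the principal parts of $h$ sum to zero along every $\tau$-orbit. Moreover $h=\varphi\circ\tau-\varphi$ for a meromorphic function $\varphi$ with $\varphi'\in\mathbf K$.
\end{lem}

\begin{proof}
Extend $\tau$ to $\mathbf K[Y_0,\dots,Y_r]$ by $Y_i\mapsto Y_i+h^{(i)}$. For large $r$, the ideal of relations between $F,\dots,F^{(r)}$ is non-zero, and it is stable under $\tau$. Fix a monomial order that refines the degree, and take a monic element $P$ of the ideal with the least leading monomial. Then $\tau P$ has the same leading term, so $\tau P=P$.

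The derivations $\partial/\partial Y_i$ commute with $\tau$. Differentiating $P$, we obtain an invariant polynomial $\sum c_iY_i-\psi$ of degree one. The $c_i\in\mathbf K$ are $\tau$-invariant, hence constant, and $\sum c_ih^{(i)}=\psi\circ\tau-\psi$. The principal parts of the right-hand side sum to zero along each orbit. The operator $\sum c_i(d/d\om)^i$ is injective on principal parts, so the same is true for $h$.

Prescribe at each $z$ the sum of the principal parts of $h$ at the points $z-j\om_3$, $j\geq1$. These data are $\Lambda_0$-periodic, and by the first part they have finite support modulo $\Lambda_0$. They are therefore the principal parts of a linear combination $\varphi$ of translates of the Weierstrass $\zeta$-function of $\Lambda_0$ and of its derivatives. The function $\varphi\circ\tau-\varphi-h$ lies in $\mathbf K$ and has no pole, so it is constant. Adding a multiple of $\om$ to $\varphi$ makes it zero.
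\end{proof}

\subsection*{Proof of Proposition~\ref{prop:nec}}
\emph{Finite group.} Suppose that \ref{C2} fails. By Lemma~\ref{lem:balanced}, $\nu$ is not constant and \ref{C3} holds. The function $Z=A-A_0$ is non-zero by \eqref{eq:notell}, and \eqref{eq:norm} gives $Z(\om+jn\om_3)=\nu^jZ(\om)$. If $A(y)$ were D-finite, then $Z$ would satisfy a linear differential equation with elliptic coefficients. All the translates $\nu^jZ$ would satisfy it too. This is impossible, as they are linearly independent over $\CC$.

Suppose that \ref{C3} fails. Then $\nu=1$ and $\Omega\neq0$. The translates $A(\om+jn\om_3)=A+j\Omega$ are all distinct, so $A$ is not algebraic over the field of elliptic functions.

\smallskip
\emph{Infinite group.} Assume that $A(y)$ is D-algebraic. The function $Z_1(\om)=A(\om+\om_2)-A(\om)$ is then D-algebraic. It is non-zero by \eqref{eq:notell}, and $Z_1\circ\tau=\lambda Z_1$. Apply Lemma~\ref{lem:tele} to $F=Z_1'/Z_1$ and $h=\lambda'/\lambda$. The residues of $h$ are the orders of $\lambda$, so $G$ is balanced and \ref{C2} holds.

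Write $G^2=f(x)g(y)$. By \eqref{eq:pos}, a point of $\cO$ is a zero or pole of $f$ if and only if it is a zero or pole of $g$. The set of these points is finite and stable under $\xi$ and $\eta$, so it is empty. The same argument applies to the set of points of $\cC$ where $g$, or equivalently $f$, has odd order.

Hence $X=g^{-1/2}$ is meromorphic on $\CC$ and $2\Lambda$-periodic. We have $X\circ\eta=\pm X$ and $(GX)\circ\xi=\pm GX$. Evaluation at $\beta$ and at $\alpha$ shows that both signs are $+$. Thus $X\circ\tau=\lambda X$.

Apply Lemma~\ref{lem:tele} with $\Lambda_0=2\Lambda$ to $F=A/X$, for which $h=\mu/(\lambda X)$. The function $F-\varphi$ has period $\om_3$, and $F$ is $\eta$-invariant. So $F-\varphi_0$ also has period $\om_3$, where $\varphi_0=(\varphi+\varphi\circ\eta)/2$. The additive periods of $\varphi$ and $\varphi\circ\eta$ are opposite, so $\varphi_0$ is $2\Lambda$-periodic. Thus $X\varphi_0$ is a $2\Lambda$-periodic function satisfying \eqref{eq:diff}. Its average over $\Lambda/2\Lambda$ is elliptic and satisfies \eqref{eq:diff}. By \eqref{eq:C3}, condition \ref{C3} holds.

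Finally, assume that $A(y)$ is D-finite. All of the above applies, and $Z=A-A_0$ is a homogeneous solution. The function $gZ^2=(GZ)^2/f$ is invariant under $\xi$ and $\eta$, so it has periods $\om_1,\om_3$. If it is not constant, it has poles along a whole $\tau$-orbit. Then $Z$ has poles above infinitely many values of $y$, which a linear differential equation over $\CC(y)$ forbids. So it is a constant $c$, and
\[
 (A(y)-A_0(y))^2=c/g(y),\qquad(B(x)-B_0(x))^2=cf(x).
\]
Since $g(y_+)$ and $f(x_+)$ are finite and non-zero, $A$ and $B$ extend meromorphically to $y_+$ and $x_+$. This contradicts Lemma~\ref{lem:branch}.\qed

\section{Proof of the classification (Problem \ref{pA})}\label{sec:suf}

\subsection*{Roadmap}
For regular models, it remains to prove that the conditions are sufficient, in all three variables. We construct a homogeneous solution $X$ and a particular solution $A_1$. Then $(A-A_1)/X$ is a rational function of $w$, whose coefficients we find by linear algebra. Singular and trivial models are treated at the end.

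\subsection*{Dependence on $t$}
Fix a generic $t_*$, and let $t$ vary in a small complex disc around it. The description of $\Delta_x$ and $\Delta_y$ remains valid, and so does Lemma~\ref{lem:cont}. The quantities $\om_1,\om_2,\alpha,\beta$ are holomorphic in $t$. A meromorphic function on this family of cylinders is called algebraic, D-finite or D-algebraic if it is so in the local coordinates $(y,t)$.

An \emph{algebraic point} is a holomorphic map $t\mapsto p(t)$ to the cylinder such that $x(p)$ and $y(p)$ are algebraic over $k(t)$ or infinite. Examples are $\alpha$, $\beta$, and the zeros and poles of $G,H,f,g,A_0$. Images of algebraic points under $\xi$ and $\eta$ are algebraic. Since $t_*$ is transcendental over $k$, two algebraic points that agree at $t_*$ are equal.

At an algebraic point $p$, one of $x-x(p)$, $y-y(p)$, $1/x$, $1/y$ is a local parameter. Suppose that a function belongs to one of the three classes and has, near $p$, no pole other than $p$. By \ref{P1}, its Laurent coefficients in this parameter are functions of $t$ in the same class.

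The quantities $\om-\alpha$, $\om_1$ and $\om_3$ are integrals of $dx/\partial_yK$, so they are D-finite by \ref{P2}. By \ref{P3} and \ref{P4},
\begin{equation}\label{eq:w}
 \text{$w$ is always D-algebraic, and it is algebraic under \ref{C1}.}
\end{equation}

\subsection*{Two auxiliary solutions}
At $t=t_*$, choose a circle $\gamma$ of direction $\om_1$, strictly between the parallel circles through $\alpha$ and $\beta$. Choose it to avoid the zeros and poles of $G$ and $H$. The function $w$ maps $\gamma$ bijectively onto an analytic Jordan curve. It maps the band $U_y$ between $\gamma$ and $\eta\gamma$ onto the bounded side, which contains $w(\beta)=0$. It maps the band $U_x$ between $\xi\gamma$ and $\gamma$ onto the other side, which contains $w(\alpha)=\infty$.

A function $h$ holomorphic near $\gamma$ can be viewed as a function of $w$. The Cauchy integral
\[
 \frac1{2\pi i}\oint_{w(\gamma)}\frac{h(z)\,dz}{z-w}
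\]
defines a holomorphic function $h_+$ on the bounded side, and another one $h_-$ on the unbounded side. Both extend across the contour, and $h=h_+-h_-$ there. Thus $h_+$ is an $\eta$-invariant function near $U_y$, and $h_-$ is a $\xi$-invariant function near $U_x$. The contour can be kept fixed as $t$ varies near $t_*$.

Let $m$ be the winding number of $G$ along the contour, and let $\ell=\log(Gw^{-m})$. Put
\[
 X=e^{-\ell_+},\qquad\text{so that}\qquad GX=w^me^{-\ell_-}\text{ near }\gamma.
\]
By Lemma~\ref{lem:cont}, applied to slightly thicker bands, $X$ extends to a homogeneous solution. It has no zero or pole in $U_y$. In $U_x$ its zeros and poles are among $\alpha$ and those of $G$. Since $X\circ\tau=\lambda X$, all its zeros and poles are algebraic points.

Under \ref{C1}, $G$ is an algebraic function of $(w,t)$. So $\ell_+$ is D-finite by \ref{P2}, and $X$ is D-algebraic.

Under \ref{C2}, the function $gX^2=(GX)^2/f$ is invariant under $\xi$ and $\eta$. Hence
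\[
 gX^2=c(t)\prod_i\big(w-w(p_i)\big)^{m_i},
\]
with algebraic points $p_i$, integers $m_i$, and $c(t_*)\neq0$. In this case we divide $X$ by $\sqrt{c(t)}$. By \eqref{eq:w}, the new $X$ is D-algebraic, and it is algebraic if \ref{C1} also holds.

We now choose $A_1$. Under \ref{C3} we take $A_1=A_0(y)$. Otherwise we put $h=H/(GX)$ and $A_1=Xh_+$. Then $H-GA_1=-GXh_-$ near $\gamma$, so $A_1$ extends to a solution by Lemma~\ref{lem:cont}. As for $X$, its poles are algebraic points. It is D-finite by \ref{P2} when $w$ and $X$ are algebraic. To summarize:
\begin{center}
\smallskip
\begin{tabular}{|l|l|l|}
\hline
Conditions & $w$ and $X$ & $A_1$\\
\hline
\ref{C1}, \ref{C2} and \ref{C3} & algebraic & algebraic\\
\ref{C1} and \ref{C2} & algebraic & D-finite\\
\ref{C3} and one of \ref{C1}, \ref{C2} & D-algebraic & algebraic\\
\hline
\end{tabular}
\smallskip
\end{center}

\subsection*{Completing the proof for regular models}
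The function $(A-A_1)/X$ is invariant under $\xi$ and $\eta$, so it is rational in $w$. In $\Delta_y$ its poles come from those of $A_1$ and $1/X$. In $\Delta_x$ it equals $(H-GA_1-B)/(GX)$, so its poles come from those of $H-GA_1$ and $1/(GX)$. Every orbit meets the compact set $\Delta$. Hence there are an integer $J$ and finitely many algebraic points $p_i$, possibly repeated, such that for $t$ near $t_*$
\begin{equation}\label{eq:formula}
 A=A_1+X\,\frac{c_0(t)+c_1(t)w+\dots+c_J(t)w^J}{\prod_i(w-w(p_i))}.
\end{equation}

For any $c\in\CC^{J+1}$, the right-hand side of \eqref{eq:formula} defines a solution $F_c$. At $t=t_*$, the possible poles of $F_c$ in $\Delta_y$, and of $H-GF_c$ in $\Delta_x$, are finitely many algebraic points. Require the principal parts along these algebraic points to vanish. This is a finite linear system
\[
 \mathsf M(t)\,c=\mathsf b(t)
\]
with coefficients holomorphic at $t_*$. The vector $c(t)$ satisfies it, because $A$ and $B$ converge in discs of radius greater than $1$. By Lemma~\ref{lem:unique}, $\mathsf M(t_*)$ is injective. So $c(t)$ is given by Cramer's rule near $t_*$.

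The entries of $\mathsf M$ are Laurent coefficients of functions built from $w$, $X$ and $G$. Those of $\mathsf b$ are, up to sign, Laurent coefficients of $A_1$ and $H-GA_1$. In the first line of the table, the $c_j$ are therefore algebraic. In the second, they are linear combinations of D-finite functions with algebraic coefficients, hence D-finite. In the third, they are D-algebraic.

By \eqref{eq:formula}, the same conclusions hold for $A$ as a function of $(y,t)$. They hold for $B=H-GA$ as a function of $(x,t)$ by \ref{P1}. The equations so obtained near $t_*$ hold for the power series, by analytic continuation. With \eqref{eq:fe} and Proposition~\ref{prop:nec}, this proves Theorem~\ref{thm:main} for regular models.

\subsection*{Singular models}
As in \cite{DHRS0,Bon}, we use a theorem of Ishizaki \cite{Ish} (see also \cite{ADH}). It states that if $0<|q|<1$, if $F$ is meromorphic on $\CC$, and if $F(qs)=R_1(s)F(s)+R_2(s)$ with $R_1,R_2$ rational, then $F$ is rational or not D-algebraic.

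For a singular model, $\Sigma$ lies in the half plane $a+b\geq0$ and contains $(-1,1)$ and $(1,-1)$. Expanding $\det(I-tTD)$ over disjoint cycles, we find that $K$ has no term of total degree less than $2$ in $(x,y)$. Its quadratic part is
\[
 -t^2T_{\sN\sW}T_{\sW\sN}\,y^2+(1+O(t^2))\,xy-t^2T_{\sE\sS}T_{\sS\sE}\,x^2,
\]
and the two outer coefficients are non-zero. By Lemma~\ref{lem:curve}, $d$ has a double zero at $0$ and two simple zeros. Thus $d$ is not a square. Also $\cC$ contains no vertical line, since such a line gives a multiple zero of $d$ and $K(0,y)\neq0$. So $\cC$ is irreducible and rational, with a node at $(0,0)$.

The functions $x$ and $y$ vanish only on the two branches of the node, each to order one. We can therefore parametrize $\cC$ by $s\in\PP^1$ so that these branches are $s=0,\infty$, and $\xi s=1/s$, $\eta s=q/s$. The number $q$ is the ratio of the slopes of the two branches, which are of order $t^2$ and $t^{-2}$. For small generic $t$ we may assume $0<|q|<1$.

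Let $a(s)=A(y(s))$ and $b(s)=B(x(s))$ near $s=0$. Equation \eqref{eq:curve} holds on both branches, and $y(1/s)=y(qs)$. Hence
\[
 G(s)a(s)+b(s)=H(s),\qquad G(1/s)a(qs)+b(s)=H(1/s).
\]
Eliminating $b$ gives an equation of Ishizaki's type, which continues $a$ meromorphically to $\CC$. Suppose that $A$ is D-algebraic. Then $a$ is rational, and so is $b$. Replace $s$ by $1/s$ in the second equation and subtract it from the first:
\[
 G\cdot(a-a\circ\eta)=-(b-b\circ\xi).
\]

Assume that $a-a\circ\eta\neq0$. By \eqref{eq:pos}, its zeros and poles on $\cO$ form a finite set that is stable under $\xi$ and $\eta$. The map $s\mapsto qs$ has no finite orbit in $\CC^*$, so this set is empty. But $a-a\circ\eta$ changes sign under $\eta$, so it has a zero or a pole at the fixed point of $\eta$ where $y=y_+$. This is absurd.

Thus $a=a\circ\eta$ and $b=b\circ\xi$, which means that $A$ and $B$ are rational. This contradicts Lemma~\ref{lem:branch}. So $A$ is not D-algebraic.

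\subsection*{Trivial models}
We show that the quadrant walks of positive weight are recognized by a deterministic automaton with one counter. Encoded by their first step and their pairs of consecutive steps, they then form an unambiguous context-free language. So $Q$ is algebraic by the Chomsky--Sch\"utzenberger theorem \cite{CS}. In each case the state records the last step, and $(a,b)$ denotes the current position.

If the model is confined, the state also stores $\min(a,b)$ and the sign of $a-b$, and the counter stores $|a-b|$.

Suppose that it is not confined. If $\Sigma^\circ\setminus\{0\}$ were contained in the open positive quadrant, each extreme ray would be orthogonal to a non-zero element of $\{-1,0,1\}^2$, hence equal to $\RR_+(1,1)$. The model would then be regular or singular. So, up to symmetry, $\Sigma^\circ$ contains a non-zero integer vector $\theta$ with $\theta_2\leq0$.

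Any walk decomposes into simple cycles and a bounded number of other steps. Hence $L=\theta_1a+\theta_2b$ never decreases by more than a constant $c$ along a walk. As the model is not confined, $\theta_1>0$. The constraint $a\geq0$ then reads $L+|\theta_2|b\geq0$. Let the counter store $b$, and let the state store $L$ as long as $|L|\leq c$. During this phase, the constraint can be tested from $L$ and $\min(b,c)$. Once $L$ exceeds $c$ it remains positive, and the constraint is automatic.

This completes the proof of Theorem~\ref{thm:main}.\qed

\section{Explicit criteria and the role of the group (Problem \ref{pB})}\label{sec:explicit}

\subsection*{The divisor of $G$}
Let the model be regular, and write $x=x_1/x_0$, $y=y_1/y_0$. In homogeneous form, the system $Mu=0$ reads
\begin{equation}\label{eq:hom}
\begin{aligned}
 x_0u_\sE&=x_1\,t(Tu)_\sE,&\qquad y_0u_\sN&=y_1\,t(Tu)_\sN,\\
 x_1u_\sW&=x_0\,t(Tu)_\sW,& y_1u_\sS&=y_0\,t(Tu)_\sS .
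\end{aligned}
\end{equation}
Its determinant is the equation of $\cC$. Since $\cC$ is smooth, the system has rank $3$ at every point of $\cC$. As is usual for determinantal representations \cite{Beauville}, the transposed matrix gives an exact sequence of sheaves on $\PP^1\times\PP^1$,
\[
 0\to O(-1,0)^2\oplus O(0,-1)^2\to O^4\to\mathcal L\to0,
\]
in which $\mathcal L$ is a line bundle on $\cC$. The first sheaf has no cohomology. So the four coordinates $u_j$ form a basis of $H^0(\mathcal L)$, and $\mathcal L$ has degree $4$. Below, $O(i,j)$ also denotes the restriction to $\cC$.

The sections $x_0,x_1$ have no common zero, and neither do $y_0,y_1$. So \eqref{eq:hom} gives sections $p,p'$ of $\mathcal L(-1,0)$ and $q$ of $\mathcal L(0,-1)$ with
\[
 \begin{aligned}
 u_\sW&=x_0p,&\quad u_\sE&=x_1p',&\quad u_\sS&=y_0q,\\
 t(Tu)_\sW&=x_1p,& t(Tu)_\sE&=x_0p',& t(Tu)_\sS&=y_1q.
 \end{aligned}
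\]

\begin{lem}\label{lem:minors}
\begin{enumerate}[label={\rm(\alph*)}]
\item $\mathcal L\cong O(2,0)$ if and only if $\delta_1=0$.
\item $\mathcal L\not\cong O(1,1)$.
\item The sections $p$ and $q$ have a common zero if and only if $\delta_2=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $r$ be the rank of the block of $T$ with rows $\sE,\sW$ and columns $\sN,\sS$. Its determinant is $\delta_1$, and $r\geq1$ by irreducibility. The four products $x_ip$, $x_ip'$ span a space of dimension $2+r$. In particular $p$ and $p'$ are independent. If $\mathcal L\cong O(2,0)$, these products are quadratic forms in $x_0,x_1$, so $r=1$. Conversely, if $r=1$, a linear relation between them reads $x_0p''=x_1p'''$ with $p''\neq0$. Then $p''/x_1$ is a non-zero holomorphic section of $\mathcal L(-2,0)$. This bundle has degree $0$, so it is trivial.

(b) Otherwise the $u_j$ would be restrictions of forms of bidegree $(1,1)$. The relations \eqref{eq:hom} would have bidegree $(2,1)$ or $(1,2)$. As they hold on $\cC$, they would hold identically. But the determinant of the system is not zero.

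(c) At a common zero, the non-zero vector $u$ satisfies
\[
 u_\sW=u_\sS=(Tu)_\sW=(Tu)_\sS=0,
\]
so $\delta_2=0$. Conversely, if $\delta_2=0$, such a non-zero vector exists. Choose $x,y\in\PP^1$ so that the first line of \eqref{eq:hom} holds. Then $(x,y)$ is a point of $\cC$ with null vector $u$, and $p$ and $q$ vanish there.
\end{proof}

Normalize $\om$ so that $\alpha=0$. Let $p_1,p_2$ be the zeros of $p$, and $q_1,q_2$ those of $q$. The two zeros of $x_0$ have sum $0$, and those of $y_0$ have sum $\om_3$. Abel's theorem for $G=x_0p/(y_0q)$ gives
\begin{equation}\label{eq:abel}
 p_1+p_2=q_1+q_2+\om_3\pmod\Lambda.
\end{equation}
The set of $\tau$-orbits is the group $\mathcal A=\CC/(\Lambda+\om_3\ZZ)$, on which $\xi$ acts by $-1$. The images in $\mathcal A$ of the divisors of $x_0$ and $y_0$ are symmetric. By Lemma~\ref{lem:balanced},
\begin{equation}\label{eq:multiset}
 \text{\ref{C2}}\iff\text{the multiset $\{p_1,p_2,-q_1,-q_2\}$ of $\mathcal A$ is stable under $-1$.}
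\end{equation}

\subsection*{Proof of Theorem~\ref{thm:explicit}}
(i) The first assertion is classical \cite[Ch.~4]{FIM}, and we recall the argument. The condition $\delta_0=0$ means that $\cC$ has an equation $R_1(x)=R_2(y)$, with $R_1,R_2$ rational of degree $2$. Then $R_1(x)$ is a function of degree $4$ on $\cC$ that is invariant under the group, so the group has order $4$. Conversely, if the group has order $4$, the quotient map has degree $2$ in $x$ and in $y$, and it gives such an equation.

Assume that the order is $4$. Then $\om_3$ has order $2$ modulo $\Lambda$, and $\mathcal A$ is a torus. The multiset in \eqref{eq:multiset} has sum zero by \eqref{eq:abel}. It does not contain $0$, because the orbit of $\alpha$ lies over $\cO$, where $u$ is positive. If two of its elements are opposite, so are the other two, and it is stable. If it were stable with no two elements opposite, it would consist of four distinct points of order $2$, whereas $\mathcal A$ has only three. So \ref{C2} holds exactly in the following two cases.
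\begin{itemize}
\item $p_1+p_2=0$ in $\mathcal A$. This means that $\mathcal L(-1,0)$ is $O(1,0)$ or $O(0,1)$. By Lemma~\ref{lem:minors}(a) and (b), this is equivalent to $\delta_1=0$.
\item $p_1=q_1$ in $\mathcal A$, for some numbering. Modulo $\Lambda$, either $p_1=q_1$, or $p_1=q_1+\om_3$, in which case $p_2=q_2$ by \eqref{eq:abel}. By Lemma~\ref{lem:minors}(c), this is equivalent to $\delta_2=0$.
\end{itemize}
The statements on D-finiteness and D-algebraicity now follow from Theorem~\ref{thm:main}.

If $Q$ were algebraic, we would have $\nu=1$ and $\Omega=0$, so $A$ would have period $2\om_3$. By \eqref{eq:theta}, $2\om_3\in\pm\om_2+\om_1\ZZ$. Then $A$ would be elliptic, contrary to \eqref{eq:notell}.

\smallskip
(ii) The diagonal entries of $M/t$ are
\[
 z_\sE=\frac1{tx}-T_{\sE\sE},\quad z_\sN=\frac1{ty}-T_{\sN\sN},\quad z_\sW=\frac xt-T_{\sW\sW},\quad z_\sS=\frac yt-T_{\sS\sS},
\]
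and its other entries are constant. Let $t\to0$, and let $x$ vary so that $z_\sW$ has a finite positive limit. Then $z_\sE\to\infty$. If $z_\sS$ stays in a compact subset of $(0,\infty)$, then also $z_\sN\to\infty$, and
\[
 \frac{\det(M/t)}{z_\sE z_\sN}=z_\sW z_\sS-T_{\sW\sS}T_{\sS\sW}+o(1).
\]
So for one root $y$ of the kernel, $z_\sS$ has a finite positive limit. In the same way, $z_\sN$ has a finite positive limit for the other root. By symmetry, the analogous statement holds with any of the four steps in place of $\sW$.

Let $P$ be the point with $z_\sW=1$ and $y$ the smaller root. It lies on $\cO$ for small $t$, since $t\rho(x,1)\to T_{\sW\sW}/(1+T_{\sW\sW})<1$. Apply $\xi$ and $\eta$ alternately to $P$. By the previous paragraph, the limits of the successive points are $(0,0)$, $(0,\infty)$, $(\infty,\infty)$, $(\infty,0)$, $(0,0)$, and so on.

Suppose that $\tau$ has finite order $n$, and take $t$ generic and small. For $0\leq j\leq n$, the point $\tau^jP$ satisfies $xy<1$ if $j$ is even and $xy>1$ if $j$ is odd. So $n$ is even. The cyclic group generated by $\tau$ acts freely on the circle $\cO$, so this action is conjugate to one by rotations. Hence even and odd iterates alternate around $\cO$. But by convexity, $\{xy<1\}$ meets $\cO$ in a single arc. Therefore $n=2$.

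\smallskip
(iii) As a polynomial in $t$ and the entries of $T$, the determinant $\delta_0$ is not zero: see \eqref{eq:ex} below. By (i) and (ii), condition \ref{C1} fails.

Suppose that \ref{C2} holds, and put $(P_1,\dots,P_4)=(p_1,p_2,\xi q_1,\xi q_2)$. By \eqref{eq:multiset}, there are a permutation $\pi$ and integers $n_i$ such that $P_{\pi(i)}=\tau^{n_i}\xi P_i$ on $\cC$ for all $i$. The sections $p,q$ are defined for every complex $(T,t)$ such that $\cC$ is smooth. On this Zariski open set, the existence of a numbering of their zeros that satisfies these relations is a closed condition defined over $\mathbf Q$. It holds at a point with algebraically independent coordinates, hence everywhere.

In particular \ref{C2} would hold for walks that never turn right. But for these walks $\delta_0=0$ and $\delta_1\delta_2=1$, as the next proof shows, so \ref{C2} fails by the proof of (i). Thus \ref{C1} and \ref{C2} both fail for $T$, and $Q$ is not D-algebraic.\qed

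\begin{proof}[Proof of Corollary~\ref{cor:iso}]
The rule is connected, and $\Sigma$ contains the four unit steps. One of the walks $\sE^m\sN^m$, $\sN^m\sE^m$ has positive weight. So the model is regular. The $3\times3$ array of coefficients of $K$ is invariant under a quarter turn. Its first and last rows are therefore equal, and $\delta_0=0$. Finally, $\delta_1=l^2-r^2$ and $\delta_2=b^2-lr$. Now apply Theorem~\ref{thm:explicit}(i).
\end{proof}

\subsection*{The group must be taken on the curve}
Let $v=(1,1,1,1)$ and $c>0$, and consider the regular model
\[
 T=\begin{pmatrix}1&c&1&1\\1&c&1&1\\0&0&1&1\\1&c&0&0\end{pmatrix}.
\]
A direct computation gives
\begin{equation}\label{eq:ex}
 \frac K{xy}=1+(1-c)t^2-t\Big(x+\frac1x+cy\Big)+t^2\Big(\frac{cy}x-\frac xy\Big),\qquad\delta_0=c(1-c)t^6 .
\end{equation}
For the unweighted rule $c=1$ we have $\delta_0=\delta_2=0$, so $Q$ is D-finite. For transcendental $c$ the group is infinite. Indeed, the order of a torsion translation is constant in a connected smooth family of complex genus one curves, and here $\tau$ has order $2$ only at $c=1$.

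The curves \eqref{eq:ex} are the level sets $B_\sN=1/c$ of Beaton's rational series $B_\sN$ for the unweighted rule. This series counts the walks from one north step to the next \cite[\S3.3]{Bea}. The two birational involutions of the plane that preserve $B_\sN$ and one coordinate therefore generate an infinite group, although $Q$ is D-finite. So a group of transformations of the whole plane, modelled on that of \cite{BMM}, cannot serve as a criterion in either direction.

\section{Conclusion}

\subsection*{Testing the conditions}
For algebraic weights, \ref{C1}--\ref{C3} can be decided by a finite computation. The $j$-invariant of $\cC$ is not constant, since the zeros of $d$ merge in pairs as $t\to0$. If $\tau$ has finite order $n$, the modular curve $X_1(n)$ is thus dominated by $\PP^1$, which forces $n\leq10$ or $n=12$. This decides \ref{C1}. For a finite group, Lemma~\ref{lem:balanced} decides the other two conditions.

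For an infinite group, one must find which zeros and poles of $\lambda$ and $\mu$ lie in a common $\tau$-orbit. As in \cite{HS21}, a relation $P'=\tau^mP$ determines $m^2$ as a ratio of N\'eron--Tate heights. Lemma~\ref{lem:balanced} then decides \ref{C2}. The same information bounds the poles of any elliptic function satisfying \eqref{eq:diff}, so \ref{C3} reduces to linear algebra. We have not run this procedure on the list of unweighted rules.

\subsection*{Further questions}
Our results concern the complete generating function. A specialization such as $Q(1,1;t)$ may be simpler than $Q$, and we have not determined when this happens. For walks without memory, D-finiteness in $t$ alone is equivalent to D-finiteness in $x$ \cite{DER}. We do not know whether this remains true for two-step rules. Walks that never turn right are a natural first case for both questions.

\appendix

\section{Some closure properties}\label{app}

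The following facts concern germs of meromorphic functions of several variables. For \ref{P1}--\ref{P3}, see \cite{Lip} and \cite[\S6]{BBR}. Property \ref{P4} belongs to the transformation theory of elliptic functions; see \cite[\S3.3]{FIM} and \cite{BKR,DER} for its use with kernel curves.

\begin{enumerate}[label={\rm(P\arabic*)},ref={\rm(P\arabic*)}]
\item\label{P1} Algebraic germs are D-finite, and D-finite germs are D-algebraic. The first and third classes are fields, and the second is a ring. Each class is stable under differentiation, under algebraic changes of variables, and under specialization of a variable in a holomorphic germ.
\item\label{P2} The logarithm of an algebraic germ is D-finite. If $h(z,\dots)$ is holomorphic and D-finite, then so is $\int_{z_0}^zh\,dz$, in all its variables. By subdivision, the same holds for the integral of $h$ along a fixed path near which $h$ is holomorphic.
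\item\label{P3} D-algebraic germs are stable under composition and under algebraic extension. The exponential is D-algebraic, and so is $\wp(\om;\om_1,\om_3)$ as a function of its three arguments.
\item\label{P4} The invariants $g_2,g_3$ of $\Lambda$ are polynomials in the coefficients of $d$. The function $\wp(\om-\alpha;\om_1,\om_2)$ is a M\"obius function of $x$, with coefficients algebraic in $t$. If $\om_3$ is a fixed rational linear combination of $\om_1$ and $\om_2$, not proportional to $\om_1$, then $\wp(\om;\om_1,\om_3)$ is algebraic over $\mathbf Q(g_2,g_3,\wp(\om;\om_1,\om_2))$.
\end{enumerate}

\end{document}
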